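# A short proof of global regularity for the 2D Boussinesq equations with subcritical fractional dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Z. Ye's global regularity theorem for the two-dimensional Boussinesq equations with dissipation $\Lambda^\alpha u$ and $\Lambda^\beta\theta$. The proof rests on one differential inequality, obtained from finite differences and Hölder's inequality. It uses no Littlewood–Paley theory and no bootstrap. It covers the whole range $\frac23<\alpha<1$, $1-\alpha<\beta\le1$, which contains Ye's range.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$. We consider on $\mathbb R^2$ the system

$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\Lambda^\alpha u+\nabla P=\theta e_2,\qquad \nabla\cdot u=0,\\
&\partial_t\theta+u\cdot\nabla\theta+\Lambda^\beta\theta=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
\end{aligned}\tag{1}
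$$

**Theorem.** *Let $\frac23<\alpha<1$, $1-\alpha<\beta\le1$ and $\sigma>2$. Let $u_0,\theta_0\in H^\sigma(\mathbb R^2)$ with $\nabla\cdot u_0=0$. Then (1) has a unique global solution such that, for every $T>0$,*

$$
\begin{aligned}
u&\in C([0,T];H^\sigma)\cap L^2(0,T;H^{\sigma+\alpha/2}),\\
\theta&\in C([0,T];H^\sigma)\cap L^2(0,T;H^{\sigma+\beta/2}).
\end{aligned}\tag{2}
$$

### Previous results

Miao and Xue [9] proved global regularity for $\alpha>\frac{6-\sqrt6}4\approx0.888$ and $\beta>1-\alpha$, under an upper bound on $\beta$. Ye [14, Theorem 1.1] proved the statement above for

$$
\frac{10-2\sqrt{10}}5<\alpha<1,\qquad 1-\alpha<\beta<\min\Big\{3-3\alpha,\ \frac\alpha2,\ \frac{3\alpha^2+4\alpha-4}{8(1-\alpha)}\Big\}.
$$

Since $\frac{10-2\sqrt{10}}5\approx0.735>\frac23$, our theorem contains his in full.

Zhou, Li, Shang, Wu, Yuan and Zhao [16] treated $\frac23<\alpha<1$ with $\beta>\frac{1-\alpha}\alpha$. The best known result containing Ye's is due to Stefanov, Wu, Xu and Ye [11]. They obtained the whole range $\frac23<\alpha<1$, $\alpha+\beta>1$ in a 48-page paper that also treats other regimes. (We quote [11] from the accounts in [7, 12].)

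The recent preprints [12] and [7] treat, respectively, part of the range $\alpha\le\frac23$ and the critical line $\alpha+\beta=1$ with $\alpha>\frac{\sqrt{57}-5}4$. The maximum principle proofs of Constantin and Vicol [2] and of Ye and Xu [15] apply only in ranges where $\beta>\frac12$, so they do not reach Ye's range.

### What is new

The new contribution is the proof; the parameter range is known from [11]. Put

$$
\omega=\partial_1u_2-\partial_2u_1,\qquad \mathcal R=\partial_1\Lambda^{-\alpha},\qquad G=\omega-\mathcal R\theta .
$$

The proof in [14] passes through five successive a priori bounds: $G$ in $L^2$, $G$ in $L^m$ for some $m<4$, $\omega$ in $L^1_tL^r$, $G$ in $L^1_tB^0_{\infty,1}$, and $\omega$ in $L^1_tB^0_{\infty,1}$. It imports the first bound, four specialized commutator estimates, a Besov chain rule and a smoothing estimate. An appendix checks that its exponents are compatible.

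We replace all of this by one fact: for every large $p$, the quantity

$$
Y=1+\|G\|_{L^p}^p+\|\nabla\theta\|_{L^q}^q,\qquad q=\beta(p-1),
$$

satisfies $Y'\le CY$. Two observations make this work.

1. With this choice of $q$, thermal dissipation controls $X^p$, where $X=\|\nabla\theta\|_{L^{\beta p}}^\beta$. Every error term has total degree at most $p$ in $\|G\|_{L^p}$ and $X$, and degree less than $p$ in $X$. No preliminary estimate beyond the maximum principle is needed, so $p$ can be large from the start.
2. Both forcing terms in the equation for $G$ are controlled by the same finite-difference integral of the test function $|G|^{p-2}G$. Viscous dissipation controls this integral by the Cauchy–Schwarz inequality.

Several ingredients come from earlier work. The unknown $G$ is due to Hmidi, Keraani and Rousset [4], and in this form to Miao and Xue [9]. The pointwise bound (11) is due to Constantin and Vicol [2]. Moving derivatives from the commutator onto the test function is an idea used in [10, 14, 7]. We prove what we need of each directly.

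## 2. Standard facts

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^2)$, and $\delta_hf(x)=f(x+h)-f(x)$. Recall that $\|\delta_hf\|_r\le|h|\,\|\nabla f\|_r$. We quote three classical results.

**(A) Local theory.** For data as in the theorem, there are a maximal time $T^*\in(0,\infty]$ and a unique solution satisfying (2) for all $T<T^*$. If $T^*<\infty$, then $\|(u,\theta)(t)\|_{H^\sigma}$ is unbounded on $[0,T^*)$. This follows from the usual energy method (see [1] and [8, Chapter 3]), in which the dissipative terms have a favorable sign. It is also the starting point of [14].

**(B) The Calderón–Zygmund inequality** [13]. For divergence-free $u\in H^\sigma$ and $2\le p<\infty$, we have $\|\nabla u\|_p\le C_p\|\omega\|_p$.

**(C) The Kato–Ponce inequality** [5, 6]. Let $S=(1-\Delta)^{\sigma/2}$, $2<a,b<\infty$ and $\frac1a+\frac1{a^*}=\frac1b+\frac1{b^*}=\frac12$. Then

$$
\|S(fg)-fSg\|_2\le C\big(\|\nabla f\|_a\|g\|_{W^{\sigma-1,a^*}}+\|g\|_b\|f\|_{W^{\sigma,b^*}}\big),
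$$

where $W^{s,r}$ is the Bessel potential space. By Sobolev embedding, $H^{s+2/a}\subset W^{s,a^*}$.

We also use two formulas, valid for $f,g\in H^1$:

$$
\int f\,\Lambda^sg\,dx=c_s\iint\frac{\delta_hf\,\delta_hg}{|h|^{2+s}}\,dx\,dh\qquad(0<s\le1,\ c_s>0),\tag{3}
$$

$$
\mathcal Rf=\int K(h)\,\delta_hf\,dh,\qquad K(h)=c'_\alpha\,h_1|h|^{\alpha-4}.\tag{4}
$$

Formula (3) follows from Plancherel's theorem. To get (4) for Schwartz $f$, write the Riesz potential of $\partial_1f$ as $c\int|h|^{\alpha-2}\partial_{h_1}\delta_hf\,dh$ and integrate by parts. Since $0<\alpha<1$, both sides of (4) are bounded from $H^1$ to $L^2$, so the formula extends by density.

From now on, $(u,\theta)$ is the solution given by (A), and $t<T^*$. Because $\sigma>2$, the functions $u$ and $\theta$ are $C^1$ in $x$ and bounded together with their gradients. By the equations, each of $v=\theta,\ \nabla\theta,\ G$ lies in $C_t(H^1\cap L^\infty)\cap C^1_tL^2$. Hence, for $2\le r<\infty$, we have $|v|^{r-2}v\in H^1$ and

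$$
\int(\partial_tv+u\cdot\nabla v)\cdot|v|^{r-2}v\,dx=\frac1r\frac d{dt}\|v\|_r^r .
$$

This justifies the $L^r$ estimates below.

For $v=\theta$, the dissipation term is nonnegative by (3). Letting also $r\to\infty$, we recover the maximum principle [3]:

$$
\|\theta(t)\|_r\le M:=1+\|\theta_0\|_2+\|\theta_0\|_\infty\qquad(2\le r\le\infty).\tag{5}
$$

## 3. The a priori estimate

Fix a finite $p\ge1+2/\beta$, and set

$$
p'=\frac p{p-1},\qquad q=\beta(p-1)\ge2,\qquad \gamma=\frac{1-\alpha}\beta\in(0,1),
$$

$$
N=\|G\|_p,\qquad X=\|\nabla\theta\|_{\beta p}^\beta,\qquad Y=1+N^p+\|\nabla\theta\|_q^q .
$$

In this section, the positive constants $c$, $C$ and those implicit in $\lesssim$ depend only on $\alpha,\beta,p,M$.

**Proposition.** *On $[0,T^*)$ we have $\ Y'+cX^p\le CY$.*

### Step 1. The size of $\mathcal R\theta$

By (5), we have $\|\delta_k\theta\|_p\le2M$ and

$$
\|\delta_k\theta\|_p\le(2M)^{1-\beta}\|\delta_k\theta\|_{\beta p}^\beta\lesssim X|k|^\beta .
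$$

Consequently $\|\delta_k\delta_h\theta\|_p\lesssim X\min(|k|,|h|)^\beta$. Apply (4) and Minkowski's inequality to $\theta$ and to $\delta_h\theta$. This gives

$$
\|\mathcal R\theta\|_p\lesssim\int\min(X|k|^\beta,1)\,|k|^{\alpha-3}\,dk=CX^\gamma,\tag{6}
$$

$$
\|\delta_h\mathcal R\theta\|_p\lesssim X\int\min(|k|,|h|)^\beta\,|k|^{\alpha-3}\,dk=CX|h|^{\alpha+\beta-1}.\tag{7}
$$

The integrals converge at the origin because $\alpha+\beta>1$, and at infinity because $\alpha<1$. Their values follow by scaling. Since $\omega=G+\mathcal R\theta$, (B) and (6) give

$$
\|\nabla u\|_p\lesssim N+X^\gamma.\tag{8}
$$

### Step 2. The temperature gradient

We claim that

$$
\frac d{dt}\|\nabla\theta\|_q^q+cX^p\le C(N+X^\gamma)X^{p-1}.\tag{9}
$$

The vector $g=\nabla\theta$ solves $\partial_tg_i+u\cdot\nabla g_i+\Lambda^\beta g_i=-\partial_iu\cdot g$. Test this equation with $|g|^{q-2}g$. Since $qp'=\beta p$, Hölder's inequality gives

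$$
\frac1q\frac d{dt}\|g\|_q^q+\int|g|^{q-2}g\cdot\Lambda^\beta g\,dx\le\int|\nabla u||g|^q\,dx\le\|\nabla u\|_pX^{p-1}.\tag{10}
$$

To bound the dissipation from below, fix $x$ with $g(x)\ne0$ and let $r=4M/|g(x)|$. By the divergence theorem, the mean of $g=\nabla\theta$ over the disc $B(x,r)$ has length at most $2M/r=|g(x)|/2$. So the mean of $\delta_hg(x)$ over $|h|<r$ has length at least $|g(x)|/2$. By Cauchy–Schwarz,

$$
\int\frac{|\delta_hg(x)|^2}{|h|^{2+\beta}}\,dh\ge\frac{\pi r^2}{r^{2+\beta}}\cdot\frac{|g(x)|^2}4=c\,|g(x)|^{2+\beta}.\tag{11}
$$

Next, for vectors $a,b$ we have

$$
\begin{aligned}
2\big(|a|^{q-2}a-|b|^{q-2}b\big)\cdot(a-b)
&=\big(|a|^{q-2}+|b|^{q-2}\big)|a-b|^2+\big(|a|^{q-2}-|b|^{q-2}\big)\big(|a|^2-|b|^2\big)\\
&\ge|b|^{q-2}|a-b|^2 .
\end{aligned}
$$

Use this in (3) with $a=g(x+h)$ and $b=g(x)$, and then apply (11):

$$
\int|g|^{q-2}g\cdot\Lambda^\beta g\,dx\gtrsim\iint|g(x)|^{q-2}\frac{|\delta_hg(x)|^2}{|h|^{2+\beta}}\,dh\,dx\gtrsim\int|g|^{q+\beta}\,dx=X^p .
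$$

Together with (10) and (8), this proves (9).

### Step 3. The corrected vorticity

We claim that

$$
\frac d{dt}N^p\le C(1+N+X)^2N^{p-2}.\tag{12}
$$

The vorticity solves $\partial_t\omega+u\cdot\nabla\omega+\Lambda^\alpha\omega=\partial_1\theta=\Lambda^\alpha\mathcal R\theta$. Subtracting $\mathcal R$ applied to the temperature equation gives

$$
\partial_tG+u\cdot\nabla G+\Lambda^\alpha G=[\mathcal R,u\cdot\nabla]\theta+\Lambda^\beta\mathcal R\theta,
$$

where $[\mathcal R,u\cdot\nabla]\theta=\mathcal R(u\cdot\nabla\theta)-u\cdot\nabla\mathcal R\theta$. Test with $F=|G|^{p-2}G$:

$$
\frac1p\frac d{dt}N^p+D=I_1+I_2,\tag{13}
$$

where

$$
D=\int F\Lambda^\alpha G\,dx,\qquad I_1=\int F\,[\mathcal R,u\cdot\nabla]\theta\,dx,\qquad I_2=\int F\,\Lambda^\beta\mathcal R\theta\,dx .
$$

We bound both $I_1$ and $I_2$ in terms of

$$
J=\int\|\delta_hF\|_{p'}\,|h|^{\alpha-3}\,dh .
$$

**The dissipation controls $J$.** Since $F$ is an increasing function of $G$, we have $\delta_hF\,\delta_hG\ge0$. The mean value theorem then gives

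$$
|\delta_hF|^2\le(p-1)\big(|G(x)|+|G(x+h)|\big)^{p-2}\,\delta_hF\,\delta_hG .
$$

Take square roots and apply Hölder's inequality with $\frac1{p'}=\frac{p-2}{2p}+\frac12$. This gives $\|\delta_hF\|_{p'}^2\lesssim N^{p-2}\int\delta_hF\,\delta_hG\,dx$. By (3), $D\ge0$ and

$$
\int\frac{\|\delta_hF\|_{p'}^2}{|h|^{2+\alpha}}\,dh\lesssim N^{p-2}D .
$$

In $J$, use Cauchy–Schwarz for $|h|<1$, and the bound $\|\delta_hF\|_{p'}\le2N^{p-1}$ for $|h|\ge1$:

$$
J\lesssim(N^{p-2}D)^{1/2}\Big(\int_{|h|<1}|h|^{3\alpha-4}\,dh\Big)^{1/2}+N^{p-1}\lesssim(N^{p-2}D)^{1/2}+N^{p-1}.\tag{14}
$$

The integral in (14) is finite because $\alpha>\frac23$. This is the only use of that hypothesis.

**The commutator.** By (4),

$$
[\mathcal R,u\cdot\nabla]\theta(x)=\int K(h)\,\delta_hu(x)\cdot\nabla\theta(x+h)\,dh .
$$

Therefore

$$
I_1=\iint K(y-x)\,F(x)\,\big(u(y)-u(x)\big)\cdot\nabla\theta(y)\,dy\,dx .\tag{15}
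$$

This integral converges absolutely, since $\|F\|_{p'}\|\nabla\theta\|_\infty\int|K(h)|\,\|\delta_hu\|_p\,dh<\infty$.

Take $\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ near the origin, and put $K_n(h)=\big(\chi(h/n)-\chi(nh)\big)K(h)$. Then $K_n\in C_c^\infty$, and $|\nabla K_n(h)|\lesssim|h|^{\alpha-4}$ uniformly in $n$. Let $I_{1,n}$ be (15) with $K_n$ in place of $K$. By dominated convergence, $I_{1,n}\to I_1$.

Integrating by parts in $y$ and using $\nabla\cdot u=0$, we get

$$
I_{1,n}=-\iint\nabla K_n(y-x)\cdot\big(u(y)-u(x)\big)\,F(x)\,\theta(y)\,dy\,dx .
$$

For each fixed $y$, the field $x\mapsto u(y)-u(x)$ is also divergence free, so

$$
\int\nabla K_n(y-x)\cdot\big(u(y)-u(x)\big)\,dx=0 .
$$

We may therefore replace $F(x)$ by $F(x)-F(y)$ in the last formula for $I_{1,n}$. Hölder's inequality and (5) now give

$$
|I_{1,n}|\lesssim\int|h|^{\alpha-4}\,\|\delta_hu\|_p\,\|\delta_hF\|_{p'}\,dh\le\|\nabla u\|_p\,J .
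$$

Letting $n\to\infty$, we obtain $|I_1|\lesssim\|\nabla u\|_p\,J$.

**The linear term.** By (3) and (7),

$$
|I_2|\lesssim\int\frac{\|\delta_hF\|_{p'}\,\|\delta_h\mathcal R\theta\|_p}{|h|^{2+\beta}}\,dh\lesssim XJ .
$$

Combining these two bounds with (8), (14) and Young's inequality, we find

$$
\begin{aligned}
|I_1|+|I_2|&\le C(1+N+X)\big((N^{p-2}D)^{1/2}+N^{p-1}\big)\\
&\le D+C(1+N+X)^2N^{p-2}.
\end{aligned}
$$

By (13), this proves (12).

### Step 4. Adding the estimates

The sum of (9) and (12) is

$$
Y'+cX^p\le C\Big(NX^{p-1}+X^{p-1+\gamma}+(1+N+X)^2N^{p-2}\Big).
$$

Since $\gamma<1$ and $p>2$, every monomial $N^aX^b$ on the right has $a+b\le p$ and $b<p$. By Young's inequality, each is at most $\varepsilon X^p+C_\varepsilon(1+N^p)$, for any $\varepsilon>0$. Taking $\varepsilon$ small proves the proposition. $\square$

## 4. Proof of the theorem

By (A), it suffices to rule out $T^*<\infty$. Suppose that $T^*<\infty$, and choose

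$$
\kappa=\tfrac12\min(\alpha,\beta),\qquad p=\frac2{\beta\kappa}.
$$

Then $\beta p>4$, so $p\ge1+2/\beta$ and the proposition applies. By Gronwall's inequality, $N$ is bounded on $[0,T^*)$ and $\int_0^{T^*}X^p\,dt<\infty$.

Put $B=\|\nabla u\|_p+\|\nabla\theta\|_{\beta p}$. By (8),

$$
B^2\lesssim N^2+X^{2\gamma}+X^{2/\beta}\lesssim1+N^p+X^p .
$$

Hence

$$
\int_0^{T^*}B^2\,dt<\infty.\tag{16}
$$

Let $V=(u,\theta)$, let $S$ be as in (C), and set

$$
E=\|SV\|_2^2=\|V\|_{H^\sigma}^2,\qquad Q=\|\Lambda^{\alpha/2}Su\|_2^2+\|\Lambda^{\beta/2}S\theta\|_2^2 .
$$

Apply (C) with $f=u_j$ and $a=p$, taking first $(g,b)=(\partial_ju,\,p)$ and then $(g,b)=(\partial_j\theta,\,\beta p)$. Since $2/p\le2/(\beta p)=\kappa$, Sobolev embedding gives

$$
\|[S,u\cdot\nabla]V\|_2\le CB\,\|V\|_{H^{\sigma+\kappa}}\le CB\,(E+Q)^{1/2}.
$$

Now apply $S$ to (1) and test with $SV$. As usual, this is justified by Friedrichs mollification, since $u$ is Lipschitz. The pressure and transport terms vanish, and for almost every $t$,

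$$
\tfrac12E'+Q=\int S\theta\,Su_2\,dx-\int[S,u\cdot\nabla]V\cdot SV\,dx\le E+CB\,(E+Q)^{1/2}E^{1/2}.
$$

Young's inequality gives $E'+Q\le C(1+B^2)E$. By (16) and Gronwall's inequality, $E$ is bounded on $[0,T^*)$, which contradicts (A).

Thus $T^*=\infty$, and (A) gives uniqueness and the regularity (2) for every $T>0$. $\blacksquare$

## References

1. D. Chae, H.-S. Nam, *Local existence and blow-up criterion for the Boussinesq equations*, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 935–946.
2. P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012), 1289–1321.
3. A. Córdoba, D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004), 511–528.
4. T. Hmidi, S. Keraani, F. Rousset, *Global well-posedness for a Boussinesq–Navier–Stokes system with critical dissipation*, J. Differential Equations 249 (2010), 2147–2174.
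5. T. Kato, G. Ponce, *Commutator estimates and the Euler and Navier–Stokes equations*, Comm. Pure Appl. Math. 41 (1988), 891–907.
6. C. Kenig, G. Ponce, L. Vega, *Well-posedness of the initial value problem for the Korteweg–de Vries equation*, J. Amer. Math. Soc. 4 (1991), 323–347.
7. Q. Li, J. Wu, X. Xu, Z. Ye, *Global regularity of the two-dimensional fractional Boussinesq equations with critical dissipation*, arXiv:2611.08765.
8. A. Majda, A. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
9. C. Miao, L. Xue, *On the global well-posedness of a class of Boussinesq–Navier–Stokes systems*, arXiv:0910.0311.
10. A. Stefanov, J. Wu, *A global regularity result for the 2D Boussinesq equations with critical dissipation*, arXiv:1411.1362.
11. A. Stefanov, J. Wu, X. Xu, Z. Ye, Math. Ann. 391 (2025), 5965–6012.
12. A. Stefanov, J. Wu, X. Xu, Z. Ye, *Global regularity of the 2D fractional Boussinesq equations with subcritical dissipation*, arXiv:2606.03680.
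13. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
14. Z. Ye, *Global smooth solution to the 2D Boussinesq equations with fractional dissipation*, arXiv:1510.03237.
15. Z. Ye, X. Xu, *Global well-posedness of the 2D Boussinesq equations with fractional Laplacian dissipation*, arXiv:1506.00470.
16. D. Zhou, Z. Li, H. Shang, J. Wu, B. Yuan, J. Zhao, *Global well-posedness for the 2D fractional Boussinesq equations in the subcritical case*, Pacific J. Math. 298 (2019), 233–255.
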